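\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Short intervals and sums of cubes]{Ten almost equal cubes and the seven cubes problem in short intervals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $\ep>0$, we prove that every large integer $n$ is a sum of the cubes of ten integers lying within $n^{1/6+\ep}$ of $(n/10)^{1/3}$. The exponent $1/6$ is best possible, and the known methods need thirteen cubes to reach it. We also obtain short intervals for nine, eight and seven cubes.
\end{abstract}

\maketitle

\section{Introduction.}
Let $n$ be a large integer, let $s\ge7$, and put $X=(n/s)^{1/3}$. By Linnik's theorem \cite{L}, $n$ is a sum of $s$ non-negative cubes. We ask for the least $Y$ such that one can always solve
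\begin{equation}\label{problem}
n=x_1^3+\dots+x_s^3,\qquad |x_i-X|\le Y .
\end{equation}
Wright \cite{Wr2} observed that $Y$ cannot be of smaller order than $X^{1/2}$. Indeed, with $y_i=x_i-X$ we have
\begin{equation}\label{taylor}
n-\sum_i x_i^3=3X^2\Big(sX-\sum_i x_i\Big)-\sum_i\left(3Xy_i^2+y_i^3\right).
\end{equation}
So a solution of \eqref{problem} with $Y\le X$ puts $sX$ within $4sY^2/(3X)$ of an integer, whereas this distance exceeds $1/4$ for infinitely many $n$.

Daemen \cite{D1,D2} proved by the circle method that the exponent $1/2$ is attained when $s$ is large enough. His argument rests on Vinogradov's mean value theorem. With the optimal form of that theorem, due to Wooley \cite{Wo} in degree three, it requires $s\ge13$. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $s\ge10$ and $\ep>0$. For every sufficiently large $n$, the problem \eqref{problem} has a solution with $Y=X^{1/2+\ep}$.
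\end{theorem}

The expected number of solutions of \eqref{problem} is of order $Y^{s-1}X^{-2}$. For $s=10$ and $Y=X^{1/2}$, this is the square root of the number $Y^s$ of available tuples. Thus ten cubes lie exactly at the square-root barrier of the circle method.

The same ideas apply to fewer cubes.

\begin{theorem}\label{fewer}
Let $s\in\{7,8,9\}$ and $\ep>0$. For every sufficiently large $n$, the problem \eqref{problem} has a solution with $Y=X^{\theta_s+\ep}$, where $\theta_s$ is given in Table \ref{table1}.
\end{theorem}

\begin{table}[htbp]
\caption{}\label{table1}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
$s$ & $7$ & $8$ & $9$ & $\ge10$\\ \hline
$\theta_s$ & $117/122$ & $3/4$ & $3/5$ & $1/2$\\ \hline
\end{tabular}
\end{table}

In comparison, Wright \cite{Wr1} obtained an exponent less than $1$ for nine cubes, and the best value we know of is $9/10$ (see Rakhmonov \cite{Rak}). We know of no earlier exponent less than $1$ for seven or eight cubes.

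We do not use the circle method. We start from the identity behind Watson's proof \cite{Wa} of Linnik's theorem, and behind its explicit versions by McCurley \cite{MC}, Ramar\'e \cite{R}, Kadiri \cite{K} and Siksek \cite{S}. Its simplest case is
\begin{equation*}
\sum_{i=1}^3\left((a+u_i)^3+(a-u_i)^3\right)=6a^3+6a(u_1^2+u_2^2+u_3^2).
\end{equation*}
With the three squares theorem, it reduces Theorem \ref{mainthm} to a congruence
\begin{equation*}
t_1^3+t_2^3+t_3^3+t_4^3\equiv n \pmod a ,
\end{equation*}
in which the $t_j$ have a nearly prescribed sum and lie in an interval of length about $\sqrt a$. This is too short for estimates of complete exponential sums to apply.

We therefore choose $a=b_1b_2$, with both factors close to $\sqrt a$, and make $t_3+t_4$ a multiple of $b_1$. The second pair of cubes then vanishes modulo $b_1$. The difference $t_1-t_2$ solves the congruence modulo $b_1$, and afterwards $t_3-t_4$ solves it modulo $b_2$. Each step requires a square root. If $a$ has only small prime factors, the required quadratic symbols can be arranged at the cost of a factor $X^\ep$.

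The proofs for $s\ge8$ use only classical results. For $s=7$ we also use the recent zero-free half-plane of \cite{OAI}. We have not computed the lower bounds on $n$, and we do not claim that the exponents of Theorem \ref{fewer} are best possible.

\section{Preliminary lemmas.}
Throughout, $7\le s\le10$. The case $s>10$ follows from $s=10$ by taking the other variables equal to $\lfloor X\rfloor$. We fix $\delta\in(0,10^{-3})$. Implied constants may depend on $\delta$, and $n$ is sufficiently large. The letter $p$ denotes a prime.

We call a positive integer \emph{admissible} if it is squarefree, coprime to $n$, at most $X^2$, and if its prime factors satisfy
\begin{equation*}
p\equiv2\pmod 3,\qquad X^{\delta/2}\le p\le X^{4\delta}.
\end{equation*}
Such an integer is coprime to $6$ and has $O(1)$ prime factors. Every invertible class modulo a power of it is a cube.

\subsection{A localized form of Watson's lemma.}
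Let $X^{1/2}\le Y\le X/10$ and
\begin{equation*}
I=\left[sX-30Y^2/X,\ sX-20Y^2/X\right].
\end{equation*}

\begin{lemma}\label{watson}
Let $d,r_1,r_2,r_3$ be positive integers, $Q=(r_1r_2r_3)^2$ and $a_i=dQ/r_i^2$. Let $t_1,\dots,t_{s-6}$ be integers. Assume that the $a_i$ and the $t_j$ lie within $Y$ of $X$, that $2\sum a_i+\sum t_j\in I$, and that
\begin{equation*}
R:=n-2\sum a_i^3-\sum t_j^3=6dQN
\end{equation*}
for an integer $N\not\equiv0,4,7\pmod 8$. Then $n$ is a sum of the cubes of $s$ integers lying within $7Y$ of $X$.
\end{lemma}

\begin{proof}
We apply \eqref{taylor} to the $t_j$ and to the $a_i$, each $a_i$ being taken twice. Since $0\le 3Xy^2+y^3\le4XY^2$ for $|y|\le Y$, we get $20XY^2\le R\le90XY^2$. In particular $N>0$, so $N=v_1^2+v_2^2+v_3^2$. With $u_i=r_iv_i$ we have $R=6\sum a_iu_i^2$. Hence $|u_i|\le6Y$ and
\[
n=\sum_{i=1}^3\left((a_i+u_i)^3+(a_i-u_i)^3\right)+\sum t_j^3.\qedhere
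\]
\end{proof}

Every class modulo $24$ is a sum of two cubes. We fix $z,w$ such that $z^3+w^3\equiv n+12\pmod{24}$.

\begin{lemma}\label{block}
Let $s\ge8$. The conclusion of Lemma \ref{watson} holds if there are integers $a,t_1,\dots,t_{s-6}$ within $Y$ of $X$ such that $(a,6)=1$ and
\begin{align}
&6a+\sum t_j\in I,\label{C1}\\
&t_1\equiv z,\quad t_2\equiv w,\quad t_j\equiv0\ \ (j\ge3)\pmod{24},\label{C2}\\
&\sum t_j^3\equiv n\pmod a.\label{C3}
\end{align}
\end{lemma}

\begin{proof}
Take $d=a$ and $r_i=1$. Then $a\mid R$ and $R\equiv12-6a^3\equiv6a\pmod{24}$. So $R=6aN$ with $N\equiv1\pmod4$.
\end{proof}

We will handle pairs of cubes through the identity
\begin{equation}\label{pair}
4\left(t^3+(A-t)^3\right)=A^3+3A(2t-A)^2.
\end{equation}
If $(m,6)=1$, we can prescribe both $t$ modulo $24$ and $2t-A$ modulo $m$, with $|t-A/2|\le24m$.

\subsection{Quadratic symbols in very short intervals.}
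The next lemma is an instance of the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and to Graham and Ringrose \cite{GR}.

\begin{lemma}\label{symbols}
Let $b$ be admissible and $e=\pm1$. Let $h$ be an integer polynomial of degree at most $6$ which is non-constant and squarefree modulo each $p\mid b$. Then there is an integer $j$ with $1\le j\le X^{5\delta}$ such that $\leg{h(j)}{p}=e$ for all $p\mid b$.
\end{lemma}

\begin{proof}
Let $\E$ denote the average over $1\le j\le X^{5\delta}$. The $j$ with $(h(j),b)>1$ form a proportion $o(1)$. After expanding $\prod_{p\mid b}\big(1+e\leg{h(j)}p\big)$, it suffices to show that
\begin{equation}\label{charsum}
\E\leg{h(j)}{pq_1\cdots q_k}=o(1)
\end{equation}
for any distinct prime factors $p,q_1,\dots,q_k$ of $b$, with $k\ge0$.

Put $L=\lfloor X^{\delta/4}\rfloor$. Let $F$ and $g$ be real functions bounded by $1$, where $g$ has a period $q\le X^{4\delta}$. We average over the shifts $j\mapsto j+ql$ with $1\le l\le L$ and apply Cauchy's inequality. This gives
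\begin{equation*}
|\E\,F(j)g(j)|^2\ll \frac1L+\max_{1\le l<L}|\E\,F(j)F(j+ql)|.
\end{equation*}
We use this $k$ times, to remove the factors of periods $q_1,\dots,q_k$. Then \eqref{charsum} is reduced to the uniform estimate $\E\leg{G(j)}p=o(1)$, where
\begin{equation*}
G(j)=\prod_{\omega\in\{0,1\}^k}h(j+\omega_1c_1+\dots+\omega_kc_k),\qquad c_i=q_il_i,\quad 1\le l_i<L.
\end{equation*}
Note that $p\nmid c_i$. Since $p\le X^{4\delta}$, the estimate follows from Weil's bound for complete sums, provided that $G$ has a root of odd order in $\overline{\F}_p$.

Let $\alpha\in\overline{\F}_p$ be a root of $h$. In $\F_2[Z]/(Z^p-1)$, let $S(Z)$ be the sum of the $Z^y$ over the $y\in\F_p$ with $h(\alpha+y)=0$. The order of $G$ at $\alpha+y$, taken modulo $2$, is the coefficient of $Z^y$ in
\begin{equation}\label{groupring}
S(Z)\prod_{i=1}^k\left(1+Z^{-c_i}\right).
\end{equation}
As $S$ has between one and six terms, it is not a multiple of $1+Z+\dots+Z^{p-1}$. So $S(\zeta)\ne0$ for some $p$-th root of unity $\zeta\neq1$ in $\overline{\F}_2$. The other factors in \eqref{groupring} do not vanish at $\zeta$ either. Hence \eqref{groupring} is non-zero, and $G$ has a root of odd order.
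\end{proof}

\subsection{Dirichlet polynomials.}
\begin{lemma}\label{primes}
Let $W$ be a fixed smooth function with compact support in $(0,\infty)$. Let $\chi$ be a character modulo $q$, where $q\le X$ and $3\nmid q$. Put
\begin{align*}
P(\chi,t)&=\sum_{\substack{p\equiv2\ (\mathrm{mod}\ 3)\\ p\nmid n}}\frac{\chi(p)\log p}{p^{1+it}}\,W(p/X^\delta),\\
P_0(\chi,t)&=\frac{\mathbf 1_{\chi=\chi_0}}2\int_0^\infty W(y/X^\delta)\frac{dy}{y^{1+it}} .
\end{align*}
Then $P-P_0\ll1$ for all $t$. For any fixed $B$, we have $P-P_0\ll(\log X)^{-B}$ when $|t|\le X$.
\end{lemma}

\begin{proof}
The first bound follows from Chebyshev's estimate. For the second, only $O(1)$ primes in the range divide $nq$, so they are negligible. We detect the class modulo $3$ by $(1-\chi_3)/2$, where $\chi_3$ is the non-principal character modulo $3$. The character $\chi\chi_3$ is never principal.

The bound now follows from Mellin inversion and the usual shift of contour into a zero-free region (see \cite[Chapter 5]{IK}). For $q=1$, the region of Vinogradov and Korobov gives the error $O(\exp(-(\log X)^{1/4}))$. For $q>1$ we use \cite[Theorem 1.1]{OAI}, which states that no Dirichlet $L$-function vanishes in $\Re s>7/8$. It gives the error $O(X^{-\delta/10})$.
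\end{proof}

The case $q>1$ is needed only in section \ref{seven}. We also recall the mean value theorem \cite[Theorem 6.4]{Mo}: for real $T$ and $H\ge1$,
\begin{equation}\label{mvt}
\sum_{\chi\bmod q}\int_T^{T+H}\Big|\sum_{m\le B}c_m\chi(m)m^{-it}\Big|^2dt\ll(qH+B)\sum_{m\le B}|c_m|^2 .
\end{equation}
Finally, let $|c_{b,\mu}|\le1$. Then
\begin{equation}\label{mvt2}
\int_T^{T+H}\Big|\sum_{b\asymp B,\ \mu\asymp M}c_{b,\mu}(b\mu^2)^{-it}\Big|^2dt\ll HBM\log(2BM)+B^2M^2 .
\end{equation}
Indeed, we may split $b$ and $\mu$ into $O(1)$ dyadic ranges. The integral is then $\ll H$ times the number of quadruples with $|b/b'-(\mu'/\mu)^2|\ll1/H$. By \cite[Lemma 1]{FI}, this number is $\ll BM\log(2BM)+B^2M^2/H$.

\section{Main lemma.}
We construct here moduli of a prescribed shape in short intervals and in arithmetic progressions. The method is that of Balog \cite{B} for smooth numbers.

\begin{lemma}\label{mainlem}
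Let $B_1=X^{\beta_1}$, $M=X^{\gamma}$ and $B_2=X^{\beta_2}$, where each exponent is fixed and is either $0$ or in $[1/10,1]$. Let $q\ge1$ be coprime to $3c$, and let $H\ge1$. Assume that $q=1$ or $M=1$, and that
\begin{equation*}
qH\ll\min(B_1M,B_2),\qquad Z\asymp B_1M^2B_2X^\delta,\qquad Z\ll X.
\end{equation*}
Then there are integers $b_1\asymp B_1$, $\mu\asymp M$ and $b_2\asymp B_2X^\delta$ such that $b_1\mu b_2$ is admissible and
\begin{equation*}
b_1\mu^2b_2\equiv c\pmod q,\qquad b_1\mu^2b_2=Z+O(Z/H).
\end{equation*}
Moreover $b_1=1$ if $B_1=1$, and $\mu=1$ if $M=1$.
\end{lemma}

To each non-zero exponent $\beta$ among $\beta_1,\gamma,\beta_2$ we attach $k=\lceil\beta/(3\delta)\rceil$, so that $2\delta\le\beta/k\le3\delta$. We take $k$ intervals of the form $(2^iX^{\beta/k},2^{i+1}X^{\beta/k}]$. The integers $i\ge0$ used for the three exponents are bounded and all distinct, so all these intervals are disjoint.

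We form the products of one prime from each of the $k$ intervals, with $p\equiv2\pmod3$ and $p\nmid nq$. For a zero exponent we take the set $\{1\}$. This defines three sets $\mathcal B_1,\mathcal M,\mathcal B_2$, whose elements have the orders $B_1,M,B_2$. For some $C=C(\delta)$,
\begin{equation}\label{size}
V:=|\mathcal B_1||\mathcal M||\mathcal B_2|\gg B_1MB_2(\log X)^{-C}.
\end{equation}

Let $m$ run over the $V$ products $b_1\mu^2b$ with $(b_1,\mu,b)\in\mathcal B_1\times\mathcal M\times\mathcal B_2$. Then $Z/m\asymp X^\delta$. So we can fix $W\ge0$ in Lemma \ref{primes} such that $W(y/X^\delta)=1$ whenever $|\log(ym/Z)|\le1$ for some $m$. We introduce the weight $f(u)=\max(0,1-H|u|)$ and the sum
\begin{equation*}
\Sigma=\phi(q)\sum_m\ \sum_{\substack{p\equiv2\ (\mathrm{mod}\ 3),\ p\nmid n\\ pm\equiv c\ (\mathrm{mod}\ q)}}\frac{\log p}{p}\,W(p/X^\delta)\,f\Big(\log\frac{pm}Z\Big).
\end{equation*}
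Any non-zero term proves the lemma with $b_2=pb$, because $p$ is smaller than every prime factor of $m$. It is thus enough to show that $\Sigma>0$.

Put $F(t)=H^{-1}\big(\sin(t/2H)/(t/2H)\big)^2$ and
\begin{equation*}
D_1(\chi,t)=\sum_{b_1\in\mathcal B_1}\sum_{\mu\in\mathcal M}\frac{\chi(b_1\mu^2)}{(b_1\mu^2)^{it}},\qquad
D_2(\chi,t)=\sum_{b\in\mathcal B_2}\frac{\chi(b)}{b^{it}} .
\end{equation*}
By orthogonality and Fourier inversion,
\begin{equation*}
\Sigma=\frac1{2\pi}\sum_{\chi\bmod q}\overline\chi(c)\int_{-\infty}^{\infty}F(t)Z^{it}\,P(\chi,t)D_1(\chi,t)D_2(\chi,t)\,dt=\Sigma_1+\Sigma_2,
\end{equation*}
where $\Sigma_1$ and $\Sigma_2$ are obtained on replacing $P$ by $P_0$ and by $P-P_0$.

\subsection{Study of $\Sigma_1$.}
Only the principal character occurs, and every $m$ is coprime to $q$. By our choice of $W$,
\begin{equation*}
\Sigma_1=\frac12\sum_m\int_0^\infty W(y/X^\delta)f\Big(\log\frac{ym}Z\Big)\frac{dy}y=\frac V{2H}.
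\end{equation*}

\subsection{Study of $\Sigma_2$.}
We apply \eqref{mvt} to $D_2$. To $D_1$ we apply \eqref{mvt} if $M=1$, and \eqref{mvt2} if $q=1$. For every integer $l$, Cauchy's inequality gives
\begin{equation*}
\sum_{\chi\bmod q}\int_{lH}^{(l+1)H}|D_1D_2|\,dt\ll B_1MB_2\log X .
\end{equation*}
On this interval $F(t)\ll H^{-1}(1+l^2)^{-1}$. The hypotheses imply $qH\ll X^{1/2}$. We use the second bound of Lemma \ref{primes} for $|t|\le X$ and the first for $|t|>X$, and obtain
\begin{equation*}
\Sigma_2\ll\frac{B_1MB_2\log X}H\left((\log X)^{-B}+\frac HX\right).
\end{equation*}
With $B=C+2$, this is $o(\Sigma_1)$ by \eqref{size}. Lemma \ref{mainlem} follows.\qed

\section{Proof of Theorem \ref{mainthm}.}\label{ten}
Let $s=10$ and $Y=X^{1/2+10\delta}$, so that $I$ has length $10X^{20\delta}$. We apply Lemma \ref{mainlem} with
\[
q=M=1,\qquad Z=X,\qquad B_1=B_2=H=X^{(1-\delta)/2}.
\]
It gives an admissible $a=b_1b_2$ such that $b_1$, $b_2$ and $a-X$ are all $O(X^{(1+\delta)/2})$. We now make four successive choices.

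\smallskip
\noindent\emph{The total sum.} The polynomial $3T(4n-T^3)$ is squarefree modulo any $p\nmid6n$. We apply Lemma \ref{symbols} to it along the progression $T\equiv6a+z+w\pmod{24}$. This gives $T\in I$ in that progression such that $3T(4n-T^3)$ is a non-zero square modulo each $p\mid b_1$. Hence there is an integer $U_0$ with
\begin{equation}\label{modb1}
T^3+3TU_0^2\equiv4n\pmod{b_1}.
\end{equation}

\smallskip
\noindent\emph{The sums of the two pairs.} For $p\mid b_2$, consider the polynomial in $A'$
\[
A'(T-A')\left(4n-(T-A')^3-A'^3\right).
\]
Its last factor is $4n-T^3+3T^2A'-3TA'^2$, which is a non-zero polynomial modulo $p$ whether or not $p\mid T$. So the product has at most four roots modulo $p$. As $b_2$ has $O(1)$ prime factors, all of them large, some multiple $A'=2X+O(b_1)$ of $24b_1$ avoids all these roots. Put
\[
A=T-6a-A',\qquad n'=4n-A^3-A'^3.
\]
Then $A=2X+O(X^{(1+\delta)/2})$ and
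\begin{equation*}
A\equiv z+w\pmod{24},\qquad A\equiv T\pmod{b_1},\qquad (AA'n',b_2)=1.
\end{equation*}

\smallskip
\noindent\emph{The first pair.} The conditions $t_1\equiv z\pmod{24}$ and $2t_1-A\equiv U_0\pmod{b_1}$ define a progression modulo $24b_1$. Along it,
\[
3A'\left(n'-3A(2t_1-A)^2\right)
\]
is a quadratic polynomial which is squarefree modulo each $p\mid b_2$. By Lemma \ref{symbols}, its value is a square modulo $b_2$ at some $t_1=A/2+O(b_1X^{5\delta})$ of the progression. We put $t_2=A-t_1$.

\smallskip
\noindent\emph{The second pair.} We can now find $t_3=A'/2+O(b_2)$, divisible by $24$, such that
\begin{equation}\label{modb2}
3A'(2t_3-A')^2\equiv n'-3A(2t_1-A)^2\pmod{b_2}.
\end{equation}
We put $t_4=A'-t_3$.

\smallskip
All the $t_j$ are $X+O(X^{1/2+6\delta})$. Since $6a+\sum t_j=T$, condition \eqref{C1} holds, and \eqref{C2} holds by construction. By \eqref{pair} and \eqref{modb2}, we have $\sum t_j^3\equiv n\pmod{b_2}$. Modulo $b_1$, the sum $t_3^3+t_4^3$ vanishes because it is divisible by $A'$, and $t_1^3+t_2^3\equiv n$ by \eqref{pair} and \eqref{modb1}. This proves \eqref{C3}. Lemma \ref{block} applies, and the theorem follows on taking $\delta<\ep/10$.\qed

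\section{Nine and eight cubes.}
When $Y$ is larger, so is the interval $I$, and the total sum $T$ can itself solve a part of the congruence. We also let $a$ have a square factor $\mu^2$. Modulo this factor, a pair of cubes depends only on its sum as soon as its difference is divisible by $\mu$.

\subsection{Nine cubes.}
Let $Y=X^{3/5+10\delta}$, so that $I$ has length $10X^{1/5+20\delta}$. We apply Lemma \ref{mainlem} with $q=1$, $Z=X$, $B_1=M=X^{1/5}$ and $B_2=H=X^{2/5-\delta}$. We obtain
\[
a=b_1\mu^2b_2=X+O(X^{3/5+\delta}),\qquad b_1\asymp\mu\asymp X^{1/5},\qquad b_2\asymp X^{2/5}.
\]
The cubic polynomial $g(A)=A^3+4(T-A)^3-4n$ has discriminant
\[
\Delta(T)=-432(T^3-n)(T^3-9n),
\]
and $\Delta$ is squarefree modulo any $p\nmid6n$. Fix a class of $T$ modulo $24b_1$ on which
\[
T\equiv6a+z+w\pmod{24},\qquad T^3\equiv n\pmod{b_1}.
\]
By Lemma \ref{symbols}, this class contains some $T\in I$ such that $\Delta(T)$ is a non-residue modulo each $p\mid\mu b_2$. Modulo such a prime, $g$ is squarefree, it has exactly one root in $\F_p$, and $g(0)=4(T^3-n)\ne0$.

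By Hensel's lemma, there is therefore a class of $A$ modulo $24b_1\mu^2$ on which
\[
A\equiv z+w\pmod{24},\qquad b_1\mid A,\qquad \mu^2\mid g(A).
\]
On this class we also have $b_1\mid g(A)$. The polynomial $-3Ag(A)$ is squarefree modulo each $p\mid b_2$. By Lemma \ref{symbols}, its value is an invertible square modulo $b_2$ at some $A=2X+O(X^{3/5+5\delta})$ of the class. So we can choose $t_1=A/2+O(\mu b_2)$ with
\[
t_1\equiv z\pmod{24},\qquad \mu\mid2t_1-A,\qquad 3A(2t_1-A)^2\equiv-g(A)\pmod{b_2}.
\]
Put $t_2=A-t_1$ and $t_3=T-6a-A$. The three $t_j$ lie within $Y$ of $X$ and satisfy \eqref{C1} and \eqref{C2}. By \eqref{pair},
\[
4(t_1^3+t_2^3+t_3^3-n)\equiv g(A)+3A(2t_1-A)^2\pmod a .
\]
The right side is divisible by each of $b_1$, $\mu^2$ and $b_2$. So Lemma \ref{block} proves Theorem \ref{fewer} for $s=9$.

\subsection{Eight cubes.}
Let $Y=X^{3/4+10\delta}$, so that $I$ has length $10X^{1/2+20\delta}$. We apply Lemma \ref{mainlem} with $q=B_1=1$, $Z=X$, $M=H=X^{1/4}$ and $B_2=X^{1/2-\delta}$. We obtain
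\[
a=\mu^2b_2=X+O(X^{3/4}),\qquad \mu\asymp X^{1/4},\qquad b_2\asymp X^{1/2}.
\]
Fix a class of $T$ modulo $24\mu^2$ on which $T\equiv6a+z+w\pmod{24}$ and $T^3\equiv4n\pmod{\mu^2}$. By Lemma \ref{symbols}, it contains some $T\in I$ such that $3T(4n-T^3)$ is an invertible square modulo $b_2$. Put $A=T-6a$, and choose $t_1=A/2+O(\mu b_2)$ with
\[
t_1\equiv z\pmod{24},\qquad \mu\mid2t_1-A,\qquad T^3+3T(2t_1-A)^2\equiv4n\pmod{b_2}.
\]
The last congruence also holds modulo $\mu^2$. Put $t_2=A-t_1$. Then $t_1$ and $t_2$ lie within $Y$ of $X$ and satisfy \eqref{C1} and \eqref{C2}. Since $A\equiv T\pmod a$, the identity \eqref{pair} gives \eqref{C3}. This proves Theorem \ref{fewer} for $s=8$.

\section{The seven cubes problem.}\label{seven}
Only one variable $t$ is now left, and it lies in an interval of length about $Y^2/X$. It cannot solve a congruence to a modulus of size $X$. As in Watson's proof, we use Lemma \ref{watson} with $r_i>1$, and we let $d$ solve the congruence modulo $Q$. Here the $r_i$ are as large as a power of $X$. We put
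\[
K=X^{1/122},\qquad Y=K^{117}X^{2\delta},
\]
so that $I$ has length $10K^{112}X^{4\delta}$.

\subsection{Creating the modulus.}
Consider the pairs of primes $\rho\in(K,2K]$ and $\tau\in(K^4,2K^4]$ which are congruent to $2$ modulo $3$ and do not divide $n$. There are $\gg K^5(\log X)^{-2}$ such pairs, and the numbers $\log(\rho^3\tau)$ lie in an interval of bounded length. By the pigeonhole principle, three distinct pairs give numbers $r_i=\rho_i^3\tau_i$ with
\begin{equation}\label{close}
r_i/r_j=1+O\left(K^{-5}\log^2X\right).
\end{equation}
If two of these pairs shared a prime, we would have $|r_i/r_j-1|\gg K^{-4}$. So the six primes are distinct. We have
\[
Q=(r_1r_2r_3)^2\asymp K^{42},\qquad c_i:=Q/r_i^2\asymp K^{28}.
\]

\subsection{Finding $d$ in a progression.}
Every invertible class modulo $r_i^2$ is a cube. So there is an invertible class $c$ modulo $4Q$ such that
\begin{equation}\label{classd}
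2(cc_i)^3\equiv n\pmod{r_i^2}\qquad(i=1,2,3).
\end{equation}
When $n\equiv2\pmod4$, we also require that $c\equiv n/2\pmod4$. We apply Lemma \ref{mainlem} with
\[
q=4Q,\quad H=K^5X^{-\delta},\quad M=1,\quad B_1=B_2=K^{47}X^{-\delta/2},\quad Z=X/c_1.
\]
It gives an admissible $d\equiv c\pmod{4Q}$ with $d=Z+O(Z/H)$. In particular $d\asymp K^{94}$. In view of \eqref{close}, the three integers $a_i=dc_i$ are $X+O(K^{117}X^\delta)$.

\subsection{The seventh cube.}
Let $E=\prod\rho_i^2\tau_i\asymp K^{18}$, so that $Q\mid E^3$. The integers $24$, $d$ and $E$ are pairwise coprime. We impose
\[
t^3\equiv n\pmod d,\qquad E\mid t,\qquad t\equiv n-2\sum a_i\pmod3 .
\]
By \eqref{classd}, the number $R=n-2\sum a_i^3-t^3$ is then divisible by $3dQ$.

It remains to fix $t$ modulo $8$, so that $N=R/(6dQ)$ is an integer not congruent to $0$, $4$ or $7$ modulo $8$. Since the $c_i$ are odd squares, we have $R\equiv n-6d-t^3\pmod8$.
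\begin{itemize}
\item If $n$ is odd, we choose $t$ odd with $R\equiv4\pmod8$. Then $N\equiv2\pmod4$.
\item If $n\equiv2\pmod4$, then $6d\equiv3n\pmod8$. We choose $t$ even, and again $R\equiv4\pmod8$.
\item If $4\mid n$, the choices $t\equiv0$ and $t\equiv2\pmod4$ give two odd classes of $N$ modulo $8$, which differ by $4$. We take one which is not $7$.
\end{itemize}
We have thus fixed a class of $t$ modulo $24dE\asymp K^{112}$. This modulus is smaller than the length of $I$, so the class contains some $t$ with $2\sum a_i+t\in I$. Then $t=X+O(K^{117}X^\delta)$, and all the hypotheses of Lemma \ref{watson} are satisfied. Since $\delta$ is arbitrarily small, this completes the proof of Theorem \ref{fewer}.\qed

\end{document}
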